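\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claimn}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\KK}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hh}{[[h]]}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\glie}{\mathfrak g}
\newcommand{\hlie}{\mathfrak h}
\newcommand{\nlie}{\mathfrak n}
\newcommand{\ca}{\check\alpha}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of the deformation criterion for\\ generalised quantum enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

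\begin{document}
\maketitle

\begin{abstract}
A colouring prescribes deformed matrix coefficients for the Chevalley generators on the finite-dimensional irreducible representations of $\slt$. Bouayad characterised by four axioms the colourings which lead to a formal deformation of $U(\slt)$. We give a short proof of his theorem. The axioms amount to a factorisation of the colouring, from which an isomorphism with $U(\slt)\hh$ can be read off. Their necessity follows from the uniqueness of the solution of a recursion.

We deduce the criterion for symmetrisable Kac-Moody algebras, assuming the existence of the representations that Bouayad obtains from his GQE conjecture. A trace computation for $\mathfrak{sl}_3$ shows that this conjecture is false in general and that the assumption cannot be omitted.
\end{abstract}

\section*{Introduction}

\subsection*{Context}
The representations of the quantum algebra $U_h(\slt)$ are obtained from those of $\slt$ by putting quantum integers in place of integers. In his thesis \cite{Bou}, Bouayad allows arbitrary power series in their place. Such a choice $\psi$ is a \emph{colouring}, and the resulting operators generate an algebra $U_h(\slt,\psi)$. One colouring for each simple root of a Kac-Moody algebra $\glie$ gives in the same way an algebra $U_h(\glie,\psi)$.

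The theory rests on a criterion for these algebras to be formal deformations of the enveloping algebras. The colourings which meet it are called \emph{$h$-admissible}, and their algebras are the \emph{generalised quantum enveloping (GQE) algebras}. The criterion is tied to an infinite linear system, the \emph{GQE equation}, whose study is the main technical work of \cite{Bou}.

\subsection*{Statement of the theorems}
Our purpose is to reprove the following result \cite[theorems I.5.1 and I.A.6]{Bou}. The definitions are recalled in section~\ref{s:def}, and the complete statement is theorem~\ref{t:one}.

\begin{introthm}\label{t:A}
For a colouring $\psi$, the three conditions below are equivalent.
\begin{enumerate}
\item[(i)] $\psi$ is $h$-admissible.
\item[(ii)] $U_h(\slt,\psi)$ is a formal deformation of $U(\slt)$.
\item[(iii)] $\psi$ satisfies the deformation axiom and its GQE equation has a solution.
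\end{enumerate}
\end{introthm}

In higher rank, the criterion of \cite[theorems I.9.1 and II.6.4]{Bou} is conditional on the \emph{GQE conjecture}. The conjecture serves there to provide $\psi$-integrable representations with the classical characters. We assume just their existence, and only for the colouring at hand (theorem~\ref{t:gen}).

\begin{introthm}\label{t:B}
Let $\glie$ be symmetrisable and let $\psi=(\psi_i)_{i\in I}$ be a family of colourings. Suppose that the character of every integrable irreducible highest weight representation of $\glie$ is the character of a $\psi$-integrable representation. Then $U_h(\glie,\psi)$ is a formal deformation of $U(\glie)$ if and only if every $\psi_i$ is $h$-admissible. The same criterion holds for the associated diagram of algebras.
\end{introthm}

Proposition~\ref{p:counter} gives an $h$-admissible family for $\mathfrak{sl}_3$ which violates the hypothesis, and hence the GQE conjecture. We do not treat the Langlands interpolation theorems which \cite{Bou} derives from the conjecture.

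\subsection*{Earlier proofs and the present one}
The proof of theorem~\ref{t:A} in \cite{Bou} solves the GQE equation row by row. A divisibility argument keeps each entry polynomial, and a double induction on degrees shows that the entries tend to zero. The converse passes through two auxiliary notions, semi-regularity and quasi-regularity. The only other treatment we know is Bouayad's later paper \cite{Bou2}. There colourings are defined on Verma modules and three of the four axioms are part of the definition; the key step is again to solve an infinite linear system.

We never have to solve the system. In suitable coordinates the axioms say that the colouring is the classical one multiplied by a series $G$, and the substitution
\[
X^-\mapsto f,\qquad H\mapsto H,\qquad X^+\mapsto e\,G(fe,H)
\]
identifies $U_h(\slt,\psi)$ with $U(\slt)\hh$. A solution of the GQE equation is then just a Poincar\'e-Birkhoff-Witt (PBW) expansion. For the converse, we read the equation as a difference equation whose unknown is the colouring. Regularity then comes from summing polynomials, and the two remaining axioms from uniqueness. No degree estimate is needed in either direction.

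Substitutions of this kind are the \emph{deforming maps} of Curtright and Zachos \cite{CZ}. See \cite{Pol,Roc} for algebras in which $[X^+,X^-]$ is a function of $H$, \cite[proposition 6.4.6]{CP} for $U_h(\slt)$, and \cite{Bou1} for a two-parameter family. For general colourings, a trivialisation is obtained in \cite[theorem I.5.5]{Bou} after the criterion, by solving a second GQE equation. Our point is that it can be written down first. In the passage to higher rank, lemma~\ref{l:sep} and the argument for the Serre relations follow \cite{Bou}; we prove them in full.

\section*{Organisation}
Section~\ref{s:def} recalls the definitions in rank 1, and section~\ref{s:one} contains the whole proof of theorem~\ref{t:A}. Section~\ref{s:gen} deduces theorem~\ref{t:B}. Section~\ref{s:conj} gives the counterexample.

\section*{Notations and conventions}
The ground field $\KK$ has characteristic zero, $0\in\NN$, and empty products equal $1$. Topological terms refer to the $h$-adic topology. A $\KK\hh$-module is \emph{topologically free} if it has the form $V\hh$ for a vector space $V$; equivalently, if it is separated, complete and torsion-free \cite[proposition XVI.2.4]{Kas}. Successive approximation gives the following fact.
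\begin{itemize}
\item[($\ast$)] If $A$ is topologically free and a subset $B\subset A$ spans $A/hA$, then each element of $A$ is a sum $\sum_{m\ge0}h^my_m$, where each $y_m$ is a finite $\KK$-linear combination of elements of $B$.
\end{itemize}

We write $e,H,f$ for the standard basis of $\slt$. The irreducible representation $L(n)$ has a basis $\xi_p=f^p\xi_0$ ($0\le p\le n$), with
\[
H\xi_p=(n-2p)\,\xi_p,\qquad e\,\xi_p=p(n-p+1)\,\xi_{p-1}.
\]

\section{GQE algebras in rank 1}\label{s:def}

\subsection{Colourings}
A \emph{colouring} $\psi$ is a family of series $\psi^\pm(n,k)\in\KK\hh$, indexed by the integers $1\le k\le n$. We put
\[
[\psi](n,k):=\psi^-(n,k)\,\psi^+(n,n-k+1)\qquad(1\le k\le n),
\]
and $[\psi](n,0):=[\psi](n,n+1):=0$ for $n\in\NN$.

Let $U(\mathfrak{sl}_{2,F})$ be the $\KK$-algebra with generators $X^+,H,X^-$ and relations $[H,X^\pm]=\pm2X^\pm$. For $n\in\NN$, the algebra $U(\mathfrak{sl}_{2,F})\hh$ acts on the free $\KK\hh$-module $L_h(n,\psi)$ with basis $b_{n,0},\dots,b_{n,n}$ by
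\begin{gather*}
Hb_{n,p}=(n-2p)\,b_{n,p},\\
X^-b_{n,p}=\psi^-(n,p+1)\,b_{n,p+1},\qquad X^+b_{n,p}=\psi^+(n,n-p+1)\,b_{n,p-1},
\end{gather*}
where $X^-b_{n,n}=X^+b_{n,0}=0$. Thus, for $0\le p\le n$,
\begin{equation}\label{e:eigen}
X^-X^+b_{n,p}=[\psi](n,p)\,b_{n,p},\qquad X^+X^-b_{n,p}=[\psi](n,p+1)\,b_{n,p}.
\end{equation}

\subsection{The algebra $U_h(\slt,\psi)$}
\begin{defi}
The algebra $A=U_h(\slt,\psi)$ is the quotient of $U(\mathfrak{sl}_{2,F})\hh$ by the common annihilator of the $L_h(n,\psi)$, $n\in\NN$. It is a \emph{formal deformation} of $U(\slt)$ if it is topologically free and there is an algebra isomorphism $A/hA\to U(\slt)$ sending $X^+,H,X^-$ to $e,H,f$.
\end{defi}

This is the notion called a deformation of $\mathfrak{sl}_{2,F}$-pointed algebras in \cite{Bou}.

\subsection{$h$-admissible colourings}
\begin{defi}
A colouring $\psi$ is \emph{$h$-admissible} when the four axioms below hold.
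\begin{itemize}
\item \emph{Deformation:} $[\psi](n,k)\equiv k(n-k+1) \pmod h$ for $1\le k\le n$.
\item \emph{Regularity:} there is $P\in\KK[u,v]\hh$ such that $[\psi](n,k)=P(n,k)$ for $1\le k\le n$.
\item \emph{Quotient:} $P(n,n+1)=0$ for $n\ge0$.
\item \emph{Verma:} $P(-n-2,k)=P(n,n+k+1)$ for $n,k\ge1$.
\end{itemize}
\end{defi}

The series $P$ is unique, because the pairs $1\le k\le n$ are Zariski dense in $\KK^2$.

\subsection{GQE equations}
Let $\psi,\psi'$ be colourings and let $d\in\{-1,0\}$. The \emph{GQE equation} $\mathscr E^{[d]}(\psi,\psi')$ is the system
\begin{equation}\label{e:GQE}
\sum_{a=0}^pM_a(n-2p+2a)\prod_{j=0}^{a-1}[\psi](n,p-j)\;=\;[\psi'](n,p-d)\qquad(0\le p\le n).
\end{equation}
Its unknown is a sequence $(M_a)_{a\in\NN}$ in $\KK[u]\hh$ \emph{tending to zero}. The GQE equation of $\psi$ is $\mathscr E^{[-1]}(\psi,\psi)$. The left-hand side of \eqref{e:GQE} is the eigenvalue of $\sum_a(X^-)^aM_a(H)(X^+)^a$ on $b_{n,p}\in L_h(n,\psi)$.

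\section{The criterion in rank 1}\label{s:one}

\subsection{Statement}
\begin{thm}\label{t:one}
\begin{enumerate}
\item[1)] For a colouring $\psi$, the four conditions below are equivalent.
\begin{enumerate}
\item[(a)] $\psi$ is $h$-admissible.
\item[(b)] There is $G\in1+h\,\KK[s,t]\hh$ such that, for $1\le k\le n$,
\[
[\psi](n,k)=k(n-k+1)\;G\big(k(n-k+1),\,n-2k\big).
\]
\item[(c)] $U_h(\slt,\psi)$ is a formal deformation of $U(\slt)$.
\item[(d)] $\psi$ satisfies the deformation axiom and $\mathscr E^{[-1]}(\psi,\psi)$ has a solution.
\end{enumerate}
\item[2)] The equation $\mathscr E^{[0]}(\psi,\psi')$ has a solution whenever $\psi$ and $\psi'$ are $h$-admissible.
\end{enumerate}
\end{thm}

Each of the next four lemmas is one implication in point 1.

\subsection{Lemma: factorisation}
\begin{lem}\label{l:ab}
Condition (a) implies (b).
\end{lem}

\begin{proof}
By density, the Verma axiom is the identity $P(-u-2,v)=P(u,u+v+1)$. Write $P=\widetilde P(w,t)$ in the coordinates $w=u+1$ and $t=u-2v$. The identity becomes
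\[
\widetilde P(-u-1,\,-u-2v-2)=\widetilde P(u+1,\,-u-2v-2),
\]
so $\widetilde P$ is even in $w$. Since
\[
s:=v(u-v+1)=\tfrac14\big(w^2-(t+1)^2\big),
\]
we have $P=Q(s,t)$ with $Q\in\KK[s,t]\hh$. The quotient axiom reads $Q(0,-n-2)=0$ for all $n\in\NN$. Hence $Q=sG$ with $G\in\KK[s,t]\hh$. The deformation axiom gives $P\equiv s$, that is $G\equiv1\pmod h$.
\end{proof}

\subsection{Lemma: the deforming map}
\begin{lem}\label{l:bc}
Assume (b) and put $\gamma:=G(fe,H)$. There is an isomorphism
\[
\theta:U_h(\slt,\psi)\longrightarrow U(\slt)\hh,\qquad X^+\mapsto e\gamma,\quad H\mapsto H,\quad X^-\mapsto f,
\]
under which $L_h(n,\psi)$ corresponds to $L(n)\hh$ for every $n$. In particular, (c) holds.
\end{lem}

\begin{proof}
The elements $fe$ and $H$ commute, so $\gamma$ is well defined and $[H,e\gamma]=2e\gamma$. The formulas therefore define a morphism $\Theta:U(\mathfrak{sl}_{2,F})\hh\to U(\slt)\hh$. As $\gamma\equiv1\pmod h$, it is surjective by ($\ast$).

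By (b), the series $\psi^\pm(n,k)$ are invertible. Hence the vectors $b'_p:=(X^-)^pb_{n,0}$, $0\le p\le n$, form a basis of $L_h(n,\psi)$. From \eqref{e:eigen} and (b) respectively,
\[
X^+b'_p=[\psi](n,p)\,b'_{p-1},\qquad e\gamma\,\xi_p=[\psi](n,p)\,\xi_{p-1}.
\]
So $b'_p\mapsto\xi_p$ identifies $L_h(n,\psi)$ with the pull-back of $L(n)\hh$ by $\Theta$.

No nonzero $x\in U(\slt)$ annihilates all the $L(n)$. Indeed, write $x=\sum f^aR_{a,b}(H)e^b$ and take the least $b$ for which some $R_{a,b}$ is nonzero. For large $n$, the vector $x\xi_b$ is a nonzero multiple of $\sum_aR_{a,b}(n)\,\xi_a\neq0$. Applying this to the coefficient of each power of $h$, we see that the common annihilator of the $L_h(n,\psi)$ is exactly $\ker\Theta$.
\end{proof}

\subsection{Lemma: PBW expansion}
\begin{lem}\label{l:cd}
Assume (c), and let $x\in U_h(\slt,\psi)$ act on each $b_{n,p}$ by a scalar $x(n,p)$. Then the system \eqref{e:GQE} with right-hand side $x(n,p)$ has a solution. Moreover, (d) holds.
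\end{lem}

\begin{proof}
By the PBW theorem and ($\ast$), we have $x=\sum_{a,b}(X^-)^aM_{a,b}(H)(X^+)^b$ with $M_{a,b}\in\KK[u]\hh$, only finitely many of them being nonzero modulo any given power of $h$. The coefficient of $b_{n,p}$ in $xb_{n,p}$ shows that $M_a:=M_{a,a}$ is a solution. For $x=X^+X^-$, this solves $\mathscr E^{[-1]}(\psi,\psi)$.

Finally, $[X^+,X^-]\equiv H\pmod h$. By \eqref{e:eigen}, $[\psi](n,p+1)-[\psi](n,p)\equiv n-2p$, and summing over $0\le p<k$ gives the deformation axiom.
\end{proof}

\subsection{Lemma: the recursion}
\begin{lem}\label{l:da}
Condition (d) implies (a).
\end{lem}

\begin{proof}
Let $(M_a)$ solve $\mathscr E^{[-1]}(\psi,\psi)$. Modulo $h$, the sequence $(u,1,0,0,\dots)$ is a solution, because $(n-2p)+p(n-p+1)=(p+1)(n-p)$. It is the only one: the coefficient of $M_p(n)$ in \eqref{e:GQE} is invertible, so $M_0,\dots,M_{p-1}$ determine $M_p(n)$ for all $n\ge p$. Thus
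\[
M_0=u+hN_0,\qquad M_1=1+hN_1,\qquad M_a=hN_a\quad(a\ge2),
\]
where $N_a$ tends to zero in $\KK[u]\hh$.

We look for $P\in\KK[u,v]\hh$ such that $P(u,0)=0$ and
\begin{equation}\label{e:P}
P(u,v+1)=\sum_{a\ge0}M_a(u-2v+2a)\prod_{j=0}^{a-1}P(u,v-j).
\end{equation}
This equation can be rewritten as
\[
P(u,v+1)-P(u,v)=u-2v+h\sum_{a\ge0}N_a(u-2v+2a)\prod_{j=0}^{a-1}P(u,v-j).
\]
If $P=\sum_mP_mh^m$, the coefficient of $h^m$ on the right is a polynomial which involves only $P_0,\dots,P_{m-1}$. In characteristic zero, every polynomial has the form $R(u,v+1)-R(u,v)$ for a polynomial $R$ with $R(u,0)=0$. So the $P_m$ can be found one after the other, and $P$ exists.

For $n\in\ZZ$, define a sequence $(x_p(n))_{p\in\NN}$ in $\KK\hh$ by
\[
x_0(n)=0,\qquad x_{p+1}(n)=\sum_{a=0}^pM_a(n-2p+2a)\prod_{j=0}^{a-1}x_{p-j}(n).
\]
The GQE equation says that $x_p(n)=[\psi](n,p)$ for $n\in\NN$ and $0\le p\le n+1$. On the other hand, for $n,r\in\ZZ$,
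\begin{equation}\label{e:restart}
P(n,r)=0\quad\Longrightarrow\quad P(n,r+p)=x_p(n-2r)\ \text{ for all }p\in\NN.
\end{equation}
Indeed, evaluate \eqref{e:P} at $(n,r+p)$. The terms with $a>p$ contain the factor $P(n,r)=0$, and what remains is the recursion defining $x_p(n-2r)$.

Taking $r=0$ in \eqref{e:restart} gives $P(n,p)=x_p(n)$ for all $n\in\ZZ$ and $p\in\NN$. This proves the regularity and quotient axioms. For $n\in\NN$ we may then take $r=n+1$, and we obtain
\[
P(n,n+1+k)=x_k(-n-2)=P(-n-2,k).
\]
This is the Verma axiom.
\end{proof}

\subsection{Proof of the theorem}
Point 1 consists of lemmas~\ref{l:ab}--\ref{l:da}. For point 2, let $G'$ be the series attached to $\psi'$ by (b), and let $\theta$ be the isomorphism attached to $\psi$. The element $\theta^{-1}\big(fe\,G'(fe,H)\big)$ acts on $b_{n,p}$ by $[\psi'](n,p)$, so lemma~\ref{l:cd} applies. \qed

\begin{rem}\label{r:triples}
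Let $\psi$ be $h$-admissible and put $\delta:=\theta^{-1}(\gamma^{-1})$, so that $\delta\equiv1\pmod h$. Then $(X^+\delta,H,X^-)$ and $(X^+,H,\delta X^-)$ both satisfy the relations of $\slt$. Indeed, their images are $(e,H,f)$ and $(e\gamma,H,\gamma^{-1}f)$, and $[e\gamma,\gamma^{-1}f]=ef-fe$ because $\gamma$ commutes with $fe$.
\end{rem}

\section{The criterion for Kac-Moody algebras}\label{s:gen}

\subsection{The algebra $U_h(\glie,\psi)$}
Let $\glie=\nlie^-\oplus\hlie\oplus\nlie^+$ be a symmetrisable Kac-Moody algebra with generalised Cartan matrix $(C_{ij})_{i,j\in I}$. Here $\hlie=Y\otimes_\ZZ\KK$ for a lattice $Y$, with dual lattice $\Lambda\subset\hlie^*$. The simple coroots $\ca_i\in Y$ are linearly independent, so are the simple roots $\alpha_i\in\Lambda$, and $\alpha_j(\ca_i)=C_{ij}$. The algebra $U(\glie)$ is generated by $\hlie$ and the $X_i^\pm$, subject to
\begin{gather}
[\hlie,\hlie]=0,\qquad[y,X_i^\pm]=\pm\alpha_i(y)X_i^\pm,\qquad[X_i^+,X_j^-]=0,\label{e:free}\\
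[X_i^+,X_i^-]=\ca_i,\qquad(\ad X_i^\pm)^{1-C_{ij}}X_j^\pm=0,\label{e:Serre}
\end{gather}
for $y\in\hlie$ and $i\neq j$. Imposing only \eqref{e:free} defines the algebra $U(\glie_F)$.

A weight $\lambda\in\hlie^*$ is \emph{dominant} if $\lambda(\ca_i)\in\NN$ for all $i$. We write $L(\lambda)$ for the irreducible representation of highest weight $\lambda$, and $\xi_\lambda$ for a highest weight vector.

An \emph{$I$-colouring} is a family $\psi=(\psi_i)_{i\in I}$ of colourings. It is $h$-admissible if each $\psi_i$ is. A representation of $U(\glie_F)\hh$ is \emph{$\psi$-integrable} if it is the completed direct sum of its weight spaces and if, for each $i$, its restriction to $X_i^+,\ca_i,X_i^-$ is a completed direct sum of representations $L_h(n,\psi_i)$.

\begin{defi}
The algebra $U_h(\glie,\psi)$ is the quotient of $U(\glie_F)\hh$ by the common annihilator of the $\psi$-integrable representations. A dominant weight $\lambda$ is \emph{$\psi$-realisable} if there is a $\psi$-integrable representation $V$ whose weight space $V_\mu$ is free of rank $\dim L(\lambda)_\mu$ for every $\mu$.
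\end{defi}

The algebra $A=U_h(\glie,\psi)$ is always topologically free. It is complete as a quotient of a complete module, and it is separated and torsion-free because the representations which define it are. It is a \emph{formal deformation} of $U(\glie)$ if there is an isomorphism $U(\glie)\to A/hA$ matching the generators.

For each $i$, the assignment $X^\pm\mapsto X_i^\pm$, $H\mapsto\ca_i$ induces a morphism $\Delta_i:U_h(\slt,\psi_i)\to A$. These morphisms form the diagram $\mathbb U_h(\glie,\psi)$. It is a formal deformation of the corresponding classical diagram exactly when each of its algebras is a formal deformation, since isomorphisms which match generators commute with the arrows.

\subsection{Lemma: separation}
The proof below is that of \cite[proposition I.1.2]{Bou}, where it is credited to Kac. It uses the fact that, for dominant $\lambda$, the annihilator of $\xi_\lambda$ in $U(\nlie^-)$ is the left ideal generated by the $(X_i^-)^{\lambda(\ca_i)+1}$ \cite[corollary 10.4]{Kac}.

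\begin{lem}\label{l:sep}
A nonzero element $x\in U(\glie)$ acts nontrivially on $L(\lambda)$ for some dominant $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
Write $x=\sum_ly_lz_l$, with $y_l\in U(\nlie^-)\otimes S(\hlie)$ nonzero and with $z_l\in U(\nlie^+)$ linearly independent and homogeneous of degrees $\beta_l$. Let $\beta_1$ have the least height. By density, we can choose $\lambda\in\Lambda$ with all $\lambda(\ca_i)$ as large as we wish and with $y_1(\lambda)\neq0$ in $U(\nlie^-)$. By the fact just quoted, we then have $y_1\xi_\lambda\ne0$ and $\dim L(\lambda)_{\lambda-\beta_1}=\dim U(\nlie^+)_{\beta_1}$.

By irreducibility, no nonzero vector of $L(\lambda)_{\lambda-\beta_1}$ is killed by $U(\nlie^+)_{\beta_1}$. The pairing of these two spaces into $\KK\xi_\lambda$ is thus perfect. Choose $\xi$ of weight $\lambda-\beta_1$ with $z_1\xi=\xi_\lambda$ and with $z_l\xi=0$ for the other $z_l$ of degree $\beta_1$. If $\beta_l\neq\beta_1$, then $\lambda-\beta_1+\beta_l$ is not a weight and again $z_l\xi=0$. So $x\xi=y_1\xi_\lambda\neq0$.
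\end{proof}

\subsection{Formal deformations}
\begin{thm}\label{t:gen}
Let $\psi$ be an $I$-colouring for which every dominant weight is $\psi$-realisable. The three conditions below are equivalent.
\begin{enumerate}
\item[(i)] $\psi$ is $h$-admissible.
\item[(ii)] $U_h(\glie,\psi)$ is a formal deformation of $U(\glie)$.
\item[(iii)] $\mathbb U_h(\glie,\psi)$ is a formal deformation of the classical diagram.
\end{enumerate}
More precisely, (iii) implies (i) and (ii) with no realisability assumption, and (i) implies (ii) and (iii) as soon as the dominant weights in $\Lambda$ are $\psi$-realisable.
\end{thm}

\begin{proof}
By theorem~\ref{t:one}, (iii) is the conjunction of (i) and (ii). It remains to compare these two conditions. Put $A:=U_h(\glie,\psi)$.

\begin{claimn}
Condition (i) implies (ii).
\end{claimn}

Remark~\ref{r:triples} and $\Delta_i$ provide elements $\widetilde X_i^\pm\equiv X_i^\pm\pmod{hA}$ such that $(\widetilde X_i^+,\ca_i,X_i^-)$ and $(X_i^+,\ca_i,\widetilde X_i^-)$ satisfy the relations of $\slt$.

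Let $j\neq i$. Decompose a $\psi$-integrable representation into summands $L_h(n,\psi_i)$, and let $T\in\Hom(W,W')$ be the component of $X_j^+$ between two summands. The first triple acts on $\Hom(W,W')$, which is free of finite rank and so spans a finite-dimensional representation of $\slt$ over $\KK((h))$. By \eqref{e:free}, $T$ has weight $C_{ij}$ and is killed by $\ad X_i^-$. Hence $(\ad\widetilde X_i^+)^{1-C_{ij}}T=0$. This holds for all components in all $\psi$-integrable representations, so
\[
(\ad\widetilde X_i^+)^{1-C_{ij}}X_j^+=0\quad\text{in }A.
\]
The second triple gives in the same way $(\ad\widetilde X_i^-)^{1-C_{ij}}X_j^-=0$. The relations \eqref{e:Serre} therefore hold modulo $hA$, and we obtain a surjection $\pi:U(\glie)\to A/hA$.

If $V$ realises $\lambda$, then $V/hV$ is, through $\pi$, a representation of $\glie$ with the character of $L(\lambda)$. It has $L(\lambda)$ as a subquotient, so it is isomorphic to $L(\lambda)$. Thus $\ker\pi$ annihilates $L(\lambda)$ for every dominant $\lambda\in\Lambda$, and $\ker\pi=0$ by lemma~\ref{l:sep}.

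\begin{claimn}
Condition (ii) implies (i).
\end{claimn}

Fix $i$. Let $V$ realise a dominant weight $\lambda$, let $\xi$ generate $V_\lambda$, and put $n:=\lambda(\ca_i)$. Since $[X_i^+,X_i^-]\equiv\ca_i\pmod{hA}$, the summation in lemma~\ref{l:cd} gives the congruences of the deformation axiom on each summand $L_h(m,\psi_i)$ of $V$. In such a summand, the kernel of $X_i^+$ is therefore spanned by $b_{m,0}$. As $X_i^+\xi=0$, the nonzero components of $\xi$ are multiples of $b_{n,0}$ in copies of $L_h(n,\psi_i)$. Every $n\in\NN$ arises in this way, so $\psi_i$ satisfies the deformation axiom. Moreover, the vectors $\xi_p:=(X_i^-)^p\xi$ are nonzero exactly for $p\le n$, and
\[
X_i^+\xi_p=[\psi_i](n,p)\,\xi_{p-1},\qquad X_j^+\xi_p=0\quad(j\ne i).
\]

By the triangular decomposition and ($\ast$), we can write in $A$
\[
X_i^+X_i^-=\sum_{\sigma,\tau}X^-_\sigma\,M_{\sigma,\tau}\,X^+_\tau .
\]
Here $\sigma,\tau$ run over the words in $I$, the $X^\pm_\sigma$ are the corresponding monomials, and the $M_{\sigma,\tau}\in S(\hlie)\hh$ tend to zero. Apply this to $\xi_p$ and take the component of weight $\lambda-p\alpha_i$. Only the terms with $\sigma=\tau=i^a$ and $a\le p$ contribute. Putting $M_a:=M_{i^a,i^a}$, we get
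\[
\sum_{a=0}^pM_a\big(\lambda-(p-a)\alpha_i\big)\prod_{l=0}^{a-1}[\psi_i](n,p-l)=[\psi_i](n,p+1)\qquad(0\le p\le n).
\]
Suppose that $M_0,\dots,M_{p-1}$ lie in $\KK[\ca_i]\hh$. The coefficient of $M_p(\lambda)$ being invertible, $M_p(\lambda)$ depends only on $n$ when $n\ge p$. Dominant weights are Zariski dense in each of the hyperplanes $\lambda(\ca_i)=n$, so $M_p\in\KK[\ca_i]\hh$ as well. By induction, $(M_a)$ is a solution of $\mathscr E^{[-1]}(\psi_i,\psi_i)$, and $\psi_i$ is $h$-admissible by lemma~\ref{l:da}.
\end{proof}

\section{The GQE conjecture}\label{s:conj}
The GQE conjecture \cite[section I.9.1]{Bou} asserts that, for $h$-admissible $\psi$, each integrable representation in the category $\mathcal O$ is the reduction modulo $h$ of a $\psi$-integrable one. It would make every dominant weight in $\Lambda$ realisable. The adjoint representation of $\mathfrak{sl}_3$ gives an obstruction.

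\begin{prop}\label{p:counter}
Let $\glie=\mathfrak{sl}_3$, let $\psi=(\psi_1,\psi_2)$ be $h$-admissible, and put $c(n,k):=[\psi_1](n,k)\,[\psi_2](n,k)$. If $\beta:=\alpha_1+\alpha_2$ is $\psi$-realisable, then $c(2,1)=c(2,2)$. In particular, the GQE conjecture fails for
\[
\psi_1^\pm(n,k)=\psi_2^\pm(n,k)=k\,\big(1\mp h(n-2k+1)\big).
\]
\end{prop}

\begin{proof}
Let $V$ realise $\beta$. Counting the eigenvalues of $\ca_i$ shows that the restriction of $V$ to $X_i^+,\ca_i,X_i^-$ is
\[
L_h(2,\psi_i)\oplus L_h(1,\psi_i)^{\oplus2}\oplus L_h(0,\psi_i).
\]
The spaces $V_{\pm\beta}$ lie in the middle term, and $V_0$ has the basis $b_{2,1},b_{0,0}$. Let $\pi_i$ be the projection of $V_0$ which fixes $b_{2,1}$ and kills $b_{0,0}$. By \eqref{e:eigen}, on $V_0$ we have
\[
X_i^-X_i^+=[\psi_i](2,1)\,\pi_i,\qquad X_i^+X_i^-=[\psi_i](2,2)\,\pi_i .
\]
Put $Z^\pm:=X_1^\pm X_2^\pm$. By \eqref{e:free}, $Z^\pm Z^\mp=(X_1^\pm X_1^\mp)(X_2^\pm X_2^\mp)$. The identity $\tr(Z^-Z^+|V_\mu)=\tr(Z^+Z^-|V_{\mu+\beta})$, for $\mu=0$ and for $\mu=-\beta$, now reads
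\[
c(2,1)\,\tr(\pi_1\pi_2)=c(1,1)=c(2,2)\,\tr(\pi_1\pi_2).
\]
Since $c(1,1)\neq0$, it follows that $c(2,1)=c(2,2)$.

The colourings in the statement satisfy condition (b) of theorem~\ref{t:one} with $G=(1+h(t+1))^2$, so they are $h$-admissible. For them $c(2,1)=4(1+h)^4$ and $c(2,2)=4(1-h)^4$.
\end{proof}

\begin{rem}
For this $\psi$, say over $\KK=\mathbb C$, the algebra $A=U_h(\mathfrak{sl}_3,\psi)$ is not a formal deformation, so the hypothesis of theorem~\ref{t:gen} cannot be omitted. Indeed, a formal deformation of $U(\mathfrak{sl}_3)$ is isomorphic to $U(\mathfrak{sl}_3)\hh$ by a map which is the identity modulo $h$ \cite[chapter XVIII]{Kas}. Hence $A$ would act on $V=\mathfrak{sl}_3\hh$, deforming the adjoint representation. Through $\Delta_i$ and lemma~\ref{l:bc}, $V$ would be a formal deformation of a finite-dimensional representation of $\slt$. By Whitehead's lemma it would be a direct sum of representations $L(n)\hh$, that is, of representations $L_h(n,\psi_i)$. The commuting operators $\ca_1,\ca_2$ would then be diagonalisable with integer eigenvalues, and $V$ would realise $\beta$.
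\end{rem}

\end{document}
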